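\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Int}{Int}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\rd}{\partial}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

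\begin{document}

\title[Multifork bases by excision]
{Multifork bases and singular vectors for representations of framed braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Ikeda's two theorems on homological and monodromy
representations of the framed braid groups. On the homological side, one
deformation retraction and one excision show that the standard multifork
classes form a basis. This holds over the Laurent polynomial ring, and not
only over its field of fractions. On the monodromy side, the dimension
formula follows from one congruence in a polynomial ring.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{Ike}, Ikeda constructed two families of representations of the framed
braid group $FB_n=\Z^n\rtimes B_n$. The first extends the homological
representations of Lawrence \cite{Law}. The second comes from the confluent KZ
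equation of Jimbo, Nagoya and Sun \cite{JNS}. He proved one main theorem about
each family. The aim of this paper is to prove both by more direct arguments,
and the first in a stronger form. Throughout, $n,m,r$ are positive integers and
\[
N:=rn+n-1 .
\]

\subsection{Homological representations}
Let $\bS$ be a disk with $n$ holes, in which the boundary of each hole has been
deleted except for $r$ open intervals, the marked arcs. Let $\cC$ be the space
of $m$-point subsets of $\bS$, and let $\cA\subset\cC$ consist of the subsets
which meet a marked arc. Winding numbers around the holes and around the other
points define a covering $(\wt\cC,\wt\cA)$ of this pair. Its deck
transformations make
\[
\cH_{n,m}^{(r)}:=H_m(\wt\cC,\wt\cA;\Z)
\]
a module over $\cR=\Z[q^{\pm1},t^{\pm1}]$. (As in \cite{Ike}, the variable $t$
is omitted when $m=1$.) The standard multifork classes are represented by
products of $m$ disjoint arcs, each parallel to one of $N$ fixed arcs
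(Definition \ref{def:multifork}).

\begin{thm}\label{thm:hom}
The action of the mapping class group $\M(\bS)\cong FB_n$ defines a
representation
\[
\rho_{n,m}^{(r)}\colon FB_n\to\Aut_{\cR}\cH_{n,m}^{(r)} .
\]
Moreover, the following hold.
\begin{itemize}
\item[(1)] The standard multifork classes form a basis of $\cH_{n,m}^{(r)}$
over $\cR$. In particular, this module is free of rank
\[
\binom{N+m-1}{m}=\binom{rn+n+m-2}{m}.
\]
\item[(2)] $H_k(\wt\cC,\wt\cA;\Z)=0$ for $k\neq m$.
\end{itemize}
\end{thm}

Theorem 1.1 of \cite{Ike} states that the span $\cL_{n,m}^{(r)}$ of these
classes is a free subrepresentation of the above rank, and that it agrees with
$\cH_{n,m}^{(r)}$ after tensoring with $\mathbb{Q}(q,t)$. All of this follows
from (1), which gives $\cL_{n,m}^{(r)}=\cH_{n,m}^{(r)}$. The equality over $\cR$
was left open in \cite[Remark 3.16]{Ike}.

The idea is as follows. Cut $\bS$ along $N$ arcs into disks with one marked arc
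each, and let $Z$ be the set of configurations lying entirely on the cuts. In
any other configuration, push the points away from the cuts until the first one
reaches a marked arc. This retracts the complement of $Z$ onto $\cA$, so the
homology can be computed near $Z$. But $Z$ is a disjoint union of convex sets,
and the standard multiforks are their normal disks.

\subsection{Monodromy representations}
Let $X_n$ be the space of $n$ distinct ordered points in $\C$, and put
$B=\C^{r-1}\times\C^*$. A number $\lambda\in\C$ and a point $\Gamma\in B^n$
determine a tensor product of $n$ confluent Verma modules of
$\mathfrak{sl}_2$. Write $S_\Gamma[n\lambda-2m]$ for its space of singular
vectors of weight $n\lambda-2m$. The next statement is Theorem 1.2 of
\cite{Ike}.

\begin{thm}\label{thm:mon}
Let $(\lambda,\kappa)\in\C\times\C^*$. The spaces $S_\Gamma[n\lambda-2m]$ form a
vector bundle over $(B^n\times X_n)/\Sym_n$, and the monodromy of the confluent
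KZ connection on this bundle is a representation
\[
\theta_{\lambda,\kappa}^{(r)}\colon FB_n\to\Aut_{\C}S_\Gamma[n\lambda-2m]
\]
of dimension $\binom{rn+n+m-2}{m}$.
\end{thm}

The connection and its integrability are due to \cite{JNS}, and we quote them,
just as \cite{Ike} does. The main point to prove is the dimension. We keep
Ikeda's idea of singling out one lowering operator $f$. In place of his
exponential formula for singular vectors, we look only at the lowest power of
$f$ (Proposition \ref{prop:dim}). Ikeda also conjectured that the two
representations are equivalent for generic parameters. We do not address that
conjecture.

\subsection{Relation to earlier work}
The proof of the homological theorem in \cite{Ike} has two parts. Invariance of
$\cL_{n,m}^{(r)}$ comes from diagrammatic fork rules. The generic dimension of
$\cH_{n,m}^{(r)}$ comes from a stratification of $\cC$, Poincar\'e and Lefschetz
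duality, exact sequences with compact supports, the known generic homology of
configuration spaces of a punctured disk, and Vandermonde's identity.

For related surfaces there is by now an established way to obtain integral
bases. One first computes Borel--Moore homology by compressing the surface onto
a graph. This method goes back to Bigelow \cite{Big2} and was developed in
\cite{Mar,AP,BPS,PS}. One then passes to ordinary relative homology by
Poincar\'e duality. The closest results to Theorem \ref{thm:hom} are of this
kind. Anghel and Palmer \cite{AP} show that products of parallel arcs span a
free subrepresentation dual to the Borel--Moore homology. Bigelow and Martel
\cite{BM} obtain bases of the whole ordinary relative homology for disks and
punctured disks, and Andreev \cite{And} treats surfaces with one boundary
component. In these papers the boundary is marked differently, but we expect
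their method to apply to $\bS$ as well. Our contribution is therefore mainly the
proof. It computes the ordinary homology directly, from homotopy invariance and
excision. It needs no Borel--Moore homology, duality, genericity or fork rules,
and it gives independence and spanning in the same step.

Two ingredients have clear precedents. Our cuts play the role of Bigelow's
noodles \cite{Big1}, and the components of $Z$ are cycles of the type that
generates Borel--Moore homology in the papers above. Our retraction is a
variant of the radial expansion of configurations used by McDuff \cite{McD} and
Segal \cite{Seg}; compare also the treatment of handles in \cite{BCT}.

Section \ref{sec:framed} recalls standard descriptions of $FB_n$. Theorems
\ref{thm:hom} and \ref{thm:mon} are proved in Sections \ref{sec:hom} and
\ref{sec:mon}.

\section{Framed braid groups}\label{sec:framed}
Nothing in this section is new; see \cite{KS,Ike}. It serves only to identify
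the group which acts.

\subsection{Description as fundamental groups}
The \emph{framed braid group} is $FB_n=\Z^n\rtimes B_n$, where a braid permutes
the coordinates of $\Z^n$. Put $Y:=((S^1)^n\times X_n)/\Sym_n$. The bundle
$Y\to X_n/\Sym_n$ has fiber $(S^1)^n$ and the section $(1,\dots,1)$, and its
monodromy permutes the circles. Therefore
\begin{equation}\label{eq:pi1}
\pi_1(Y)\cong FB_n .
\end{equation}

\subsection{Surfaces with marked arcs}
Let $D_i=\{|z-i|\le 1/4\}\subset\C$ for $i=1,\dots,n$, and let $\bD$ be a large
closed disk around them. Divide each circle $\rd D_i$ into $2r$ arcs of equal
length, alternately open and closed. The open ones, listed counterclockwise,
are the \emph{marked arcs} $A_i^{(s)}$, $s\in\Z/r\Z$, with $A_i^{(1)}$ starting
at the point $i+1/4$. The closed ones are the \emph{gaps}. Set
\[
\Sigma:=\bD\setminus\bigcup_i\Int D_i,\qquad
\bS:=\Sigma\setminus(\text{gaps}),\qquad
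\bS^\circ:=\bS\setminus\rd\bD .
\]
The surface $\bS$ is called $\bS_n^{(r)}$ in \cite{Ike}.

\subsection{Description as mapping class groups}
Let $\M(\bS)$ be the mapping class group of $\bS$ relative to $\rd\bD$. As usual
for surfaces, it may be defined with diffeomorphisms or with homeomorphisms.

A loop in $Y$ prescribes a motion of the disks $D_i$, which we shrink
temporarily if necessary. The centers follow the braid, and each disk turns by
$1/r$ of the angle swept by its $S^1$-coordinate. Extend this motion to an
isotopy of $\bD$ fixing $\rd\bD$. The final map permutes the marked arcs, so we
obtain a homomorphism $\iota\colon FB_n\to\M(\bS)$. It sends the $i$-th generator
of $\Z^n$ to a rotation $T_i$ of $\rd D_i$ by $1/r$ of a turn.

\begin{prop}\label{prop:mcg}
The homomorphism $\iota$ is an isomorphism.
\end{prop}

\begin{proof}
We use two textbook facts. The mapping class group of an $n$-punctured disk is
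$B_n$ \cite[Theorem 9.1]{FM}. The natural map to it from the mapping class group
of an $n$-holed disk, relative to the whole boundary, has as kernel the free
abelian group on the Dehn twists about the $n$ inner circles
\cite[Theorem 3.18, and Proposition 2.4 for $n=1$]{FM}.

Deleting the marked arcs gives $\varphi\colon\M(\bS)\to B_n$, and
$\varphi\circ\iota$ is the projection $FB_n\to B_n$. So we must show that the
commuting elements $T_i$ form a basis of $\Ker\varphi$. Let $\M_0$ be the
subgroup of $\M(\bS)$ preserving every marked arc. Adding one point in place of
each gap turns $\bS$ into a compact $n$-holed disk. Since the increasing
homeomorphisms of an interval form a contractible group, $\M_0$ is the mapping
class group of this surface relative to its whole boundary. Thus
$T_1^r,\dots,T_n^r$ form a basis of $\M_0\cap\Ker\varphi$, and in particular the
$T_i$ are independent. An element of $\Ker\varphi$ shifts the marked arcs on
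each circle cyclically, so it lies in $\M_0$ after multiplication by powers of
the $T_i$. Hence the $T_i$ generate $\Ker\varphi$.
\end{proof}

\section{Homological representations}\label{sec:hom}

\subsection{Construction of homological representations}\label{sec:construction}
Recall that $\cC$ is the space of $m$-point subsets $\bt=\{t_1,\dots,t_m\}$ of
$\bS$, and that $\bt\in\cA$ if some $t_a$ lies on a marked arc. Choose a base
configuration $\mathbf{d}\subset\rd\bD$. The map
\[
\Phi\colon\cC\to\C^*\times\C^*,\qquad
\Phi(\bt)=\Bigl(\,\prod_{a=1}^m\prod_{i=1}^n(t_a-i),\ \prod_{a<b}(t_a-t_b)^2\Bigr)
\]
induces a surjection
$\alpha\colon\pi_1(\cC,\mathbf{d})\to\langle q\rangle\oplus\langle t\rangle$,
where we drop the second factor if $m=1$. Let $\wt\cC\to\cC$ be the covering
associated with $\Ker\alpha$. A tilde will always denote the full preimage in
$\wt\cC$.

By Proposition \ref{prop:mcg}, every mapping class is represented by the final
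map $f$ of an isotopy $f_u$ of $\bD$ starting at the identity, with $f$
permuting the centers $1,\dots,n$. Replacing $t_a$ and $i$ by $f_u(t_a)$ and
$f_u(i)$ gives a homotopy from $\Phi$ to $\Phi\circ f$, so
$\alpha\circ f_*=\alpha$. Hence $f$ has a unique lift to $\wt\cC$ fixing the
fiber over $\mathbf{d}$. The lift commutes with deck transformations and
preserves $\wt\cA$, and isotopies relative to $\rd\bD$ lift as well. The induced
maps on homology form the representation $\rho_{n,m}^{(r)}$.

\subsection{Multiforks and cuts}
Fix pairwise disjoint embedded arcs $e_1,\dots,e_N$ in $\bS$, meeting the
boundary only in their endpoints, as follows:
\begin{itemize}
\item for each $i<n$, one arc from $A_i^{(1)}$ to $A_{i+1}^{(1)}$;
\item for each $i$ and $s$, one arc from $A_i^{(s)}$ to $A_i^{(s+1)}$ running
alongside the gap that follows $A_i^{(s)}$.
\end{itemize}
Our argument applies to any such choice, in particular to the one in
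\cite[Section 3.4]{Ike}. Put
\[
K:=\{\bk=(k_1,\dots,k_N)\in\Z_{\ge0}^N\mid k_1+\dots+k_N=m\},
\qquad |K|=\binom{N+m-1}{m}.
\]

\begin{defi}\label{def:multifork}
For $\bk\in K$, take $k_j$ disjoint parallel copies of $e_j$ for every $j$. The
configurations with one point on each of these $m$ arcs form a cube
$Q_\bk\subset\cC$ with $\rd Q_\bk\subset\cA$. The \emph{standard multifork class}
$[\mathbb{F}_\bk]\in\cH_{n,m}^{(r)}$ is the class of an oriented lift of $Q_\bk$
to $\wt\cC$.
\end{defi}

In \cite{Ike} the $m$ arcs are called tine edges, and the lift is specified by
paths from $\mathbf{d}$, called handles. Changing the lift or the orientation
multiplies $[\mathbb{F}_\bk]$ by a unit $\pm q^at^b$, so these choices do not
affect Theorem \ref{thm:hom}.

\begin{lem}\label{lem:cuts}
There are disjoint arcs $e_1^*,\dots,e_N^*$ in $\Sigma$, ending on $\rd\bD$ or
at midpoints of gaps, with the following properties.
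\begin{itemize}
\item[(1)] The arc $e_j^*$ crosses $e_j$ once and misses $e_l$ for $l\ne j$.
\item[(2)] Cutting $\Sigma$ along all the $e_j^*$ gives closed disks, each
containing exactly one marked arc.
\end{itemize}
\end{lem}

\begin{proof}
First cut $\Sigma$ along the $e_j$. This divides the marked arcs into segments
and splits off one half-disk at each gap. The other $n-1$ arcs join the holes in
a chain, so what remains is an annulus with outer boundary $\rd\bD$. On its
inner boundary, segments alternate with sides of the $e_j$.

From the midpoint of $e_j$ draw an arc on each side: to the midpoint of the gap
if that side lies in a half-disk, and radially to $\rd\bD$ if it lies in the
annulus. Let $e_j^*$ be the union of the two arcs. Then (1) holds. The new arcs
cut the half-disks and the annulus into disks with one segment each. Now glue
the halves of the $e_j$ back together. Each gluing joins the disks of two
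consecutive segments of one marked arc. So the disks along each marked arc are
joined in a row and form a single disk.
\end{proof}

We call the open arcs $e_j^*\cap\bS^\circ$ the \emph{cuts}. A thin closed
neighborhood of the cross $e_j\cup e_j^*$ in $\Sigma$ is homeomorphic to a square
with these two arcs as its axes. Deleting the two sides which contain the
endpoints of $e_j^*$, we get disjoint open subsets
\begin{equation}\label{eq:band}
U_j\cong\{(x,y)\mid 0<x<1,\ -1\le y\le 1\}\qquad(j=1,\dots,N)
\end{equation}
of $\bS^\circ$. Here $\{y=0\}$ is the whole $j$-th cut, $\{y=\pm1\}$ is the
intersection of $U_j$ with the marked arcs, and $e_j=\{x=1/2\}$. After an isotopy
with endpoints on the marked arcs, which does not change $[\mathbb{F}_\bk]$, the
parallel copies of $e_j$ in Definition \ref{def:multifork} are segments
$\{x=\text{const}\}$ of $U_j$.

\subsection{Basis of homological representations}
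Let $\cC^\circ\subset\cC$ be the set of configurations in $\bS^\circ$, and put
$\cA^\circ=\cA\cap\cC^\circ$. Pushing a collar of $\rd\bD$ inward shows that the
inclusion $(\cC^\circ,\cA^\circ)\subset(\cC,\cA)$ is a homotopy equivalence of
pairs. Let $Z\subset\cC^\circ$ be the set of configurations all of whose points
lie on the cuts.

\begin{lem}\label{lem:push}
The set $Z$ is closed in $\cC^\circ$, and $\cC^\circ\setminus Z$ deformation
retracts onto $\cA^\circ$.
\end{lem}

\begin{proof}
From each disk of Lemma \ref{lem:cuts} remove the two endpoints of its marked
arc. Identify the rest with $\bR\times[0,1]$ so that the marked arc is
$\bR\times\{1\}$. We recover $\bS^\circ$ from these strips by deleting some
points and gluing others, and both operations take place in the bottom edges
$\bR\times\{0\}$. So the second coordinate defines a continuous function
$h\colon\bS^\circ\to[0,1]$, equal to $0$ exactly on the cuts and to $1$ exactly
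on the marked arcs.

For $c\ge1$, the stretching $(a,b)\mapsto(a,cb)$ fixes the bottom edges
pointwise. It therefore induces an injective map
\[
s_c\colon\{p\in\bS^\circ\mid h(p)\le 1/c\}\to\bS^\circ,\qquad h\circ s_c=c\,h .
\]
The point $s_c(p)$ depends continuously on $(c,p)$, since it does so on each of
the finitely many strips.

Define a continuous function on $\cC^\circ$ by $\mu(\bt)=\max_a h(t_a)$. Then
$Z=\mu^{-1}(0)$ and $\cA^\circ=\mu^{-1}(1)$. For $\bt\notin Z$ and $0\le u\le1$,
put
\[
R_u(\bt):=\{s_c(t_1),\dots,s_c(t_m)\},\qquad c=\mu(\bt)^{-u}.
\]
These points are defined because $c\,\mu(\bt)\le1$, and distinct because $s_c$
is injective. We have $\mu(R_u(\bt))=\mu(\bt)^{1-u}$. Hence $R_u$ is a homotopy
in $\cC^\circ\setminus Z$ which starts at the identity, fixes $\cA^\circ$, and
ends in $\cA^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
The representation was constructed in Section \ref{sec:construction}, so it
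remains to prove (1) and (2). Let $V\subset\cC^\circ$ be the set of
configurations in $U_1\cup\dots\cup U_N$ such that points in the same $U_j$ have
distinct $x$-coordinates. It is an open neighborhood of $Z$. Order the points of
such a configuration first by $j$ and then by $x$. Listing their $x$-coordinates
and their $y$-coordinates in \eqref{eq:band} gives a homeomorphism
\[
V\cong\bigsqcup_{\bk\in K}\Delta_\bk\times[-1,1]^m,\qquad
\Delta_\bk:=\prod_{j=1}^N\{0<x_1<\dots<x_{k_j}<1\}.
\]
Under it, $Z=\bigsqcup_\bk\Delta_\bk\times\{0\}$ and
$Q_\bk=\{\text{a point of }\Delta_\bk\}\times[-1,1]^m$. Put
$Q=\bigsqcup_\bk Q_\bk$. Inclusions induce $\cR$-linear maps
\[
H_*(\wt Q,\rd\wt Q)\longrightarrow
H_*(\wt V,\wt V\setminus\wt Z)\longrightarrow
H_*(\wt\cC^\circ,\wt\cC^\circ\setminus\wt Z)\longleftarrow
H_*(\wt\cC^\circ,\wt\cA^\circ).
\]
Deformation retractions lift to coverings. Since each $\Delta_\bk$ is convex,
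$V$ deformation retracts onto $Q$ and $V\setminus Z$ onto $\rd Q$, so the first
map is an isomorphism. The second is an isomorphism by excision, and the third
by Lemma \ref{lem:push}. Consequently the inclusion of $Q$ induces an isomorphism
\[
H_*(\wt Q,\rd\wt Q)\xrightarrow{\ \sim\ }
H_*(\wt\cC^\circ,\wt\cA^\circ)\cong H_*(\wt\cC,\wt\cA).
\]
Finally, $\wt Q$ is a disjoint union of $m$-cubes, which the deck group permutes
freely with one orbit for each $\bk\in K$. So the left side vanishes outside
degree $m$, and in degree $m$ it is free over $\cR$ on one oriented lift of each
$Q_\bk$. These generators map to the classes $[\mathbb{F}_\bk]$.
\end{proof}

\begin{rem}
The proof of (1) and (2) uses no property of $\alpha$. It applies to every
regular covering of $\cC$, with $\cR$ replaced by the group ring of the deck
group.
\end{rem}

\section{Monodromy representations}\label{sec:mon}

\subsection{Confluent Verma modules}
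Let $\g=\mathfrak{sl}_2(\C)$, with $[E,F]=H$, $[H,E]=2E$ and $[H,F]=-2F$. Put
$\g^{(r)}=\g\otimes\C[u]/(u^{r+1})$ and $X_p=X\otimes u^p$, so that $X_p=0$ for
$p>r$. Fix $\lambda\in\C$. For
$\gamma=(\gamma^{(1)},\dots,\gamma^{(r)})\in B=\C^{r-1}\times\C^*$, set
$\gamma^{(0)}=\lambda$ and $\gamma^{(p)}=0$ for $p>r$. The \emph{confluent Verma
module} $M_\lambda(\gamma)$ is the quotient of $U\g^{(r)}$ by the left ideal
generated by
\begin{equation}\label{eq:ideal}
E_p,\qquad H_p-\gamma^{(p)}\qquad(0\le p\le r).
\end{equation}

Let $\Gamma=(\gamma_1,\dots,\gamma_n)\in B^n$. Write $X_{i,p}$ for $X_p$ acting
on the $i$-th factor of
$M_\lambda(\gamma_1)\otimes\dots\otimes M_\lambda(\gamma_n)$, and let $X\in\g$
act as $\sum_iX_{i,0}$. The Poincar\'e--Birkhoff--Witt theorem identifies the
tensor product with the polynomial ring
\[
P=\C[F_{i,p}\mid 1\le i\le n,\ 0\le p\le r]
\]
in $N+1$ variables. The operators $X_{i,p}$ on $P$ depend polynomially on
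$\Gamma$. The eigenspace of $H$ with eigenvalue $n\lambda-2m$ is the homogeneous
part $P_m$ of degree $m$.

\subsection{Spaces of singular vectors}
By definition, $S_\Gamma[n\lambda-2m]$ is the kernel of $E\colon P_m\to P_{m-1}$.

\begin{prop}\label{prop:dim}
Let $f=F_{1,r}$. For all $\lambda\in\C$ and $\Gamma\in B^n$, the map
$E\colon fP_{m-1}\to P_{m-1}$ is bijective. Hence
$S_\Gamma[n\lambda-2m]\cong P_m/fP_{m-1}$ has dimension $\binom{N+m-1}{m}$.
\end{prop}

\begin{proof}
We have $[E,f]=H_{1,r}$. The operator $H_{1,r}$ commutes with every variable
except $F_{1,0}$, in particular with $f$, and $[H_{1,r},F_{1,0}]=-2f$. Thus
$H_{1,r}=\gamma_1^{(r)}-2f\,\rd/\rd F_{1,0}$. Write a nonzero element of
$fP_{m-1}$ as $f^kw$, where $k\ge1$ and $f$ does not divide $w$. Then
\[
E(f^kw)=kf^{k-1}H_{1,r}w+f^kEw\equiv k\gamma_1^{(r)}f^{k-1}w\not\equiv0
\pmod{f^k}.
\]
So $E\colon fP_{m-1}\to P_{m-1}$ is injective, and it is bijective because the
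dimensions agree. It follows that $P_m=S_\Gamma[n\lambda-2m]\oplus fP_{m-1}$.
The quotient $P_m/fP_{m-1}$ is the space of forms of degree $m$ in the other $N$
variables.
\end{proof}

\begin{rem}
The proof of \cite[Proposition 4.8]{Ike} uses the identity $[f\rd_f,e]=0$, where
$\rd_f=\rd/\rd f$ and $e=E-\gamma_1^{(r)}\rd_f$. This identity can fail: for
$r=2$ one finds $e(F_{1,1}^2)=2\gamma_1^{(1)}F_{1,1}-2f$. The congruence above is
unaffected by such terms of higher order in $f$.
\end{rem}

\subsection{Confluent KZ equations and their monodromy}
On $B^n\times X_n$, with coordinates $(\Gamma,z)$, consider the vector fields
\[
D_i^{(-1)}=\frac{\rd}{\rd z_i},\qquad
D_i^{(s)}=\sum_{p=1}^{r-s}p\,\gamma_i^{(p+s)}\frac{\rd}{\rd\gamma_i^{(p)}}
\quad(0\le s<r).
\]
They form a frame, because their coefficient matrix is triangular, in a suitable
order, with diagonal entries $1$ and $p\gamma_i^{(r)}$. Define operators on
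$P$-valued functions by
\[
\nabla_i^{(-1)}=D_i^{(-1)},\qquad
\nabla_i^{(s)}=D_i^{(s)}+\sum_{p=1}^{r-s}p\,F_{i,p+s}\frac{\rd}{\rd F_{i,p}}
\quad(0\le s<r).
\]
Put $\Omega_{ij}^{(a,b)}=E_{i,a}F_{j,b}+F_{i,a}E_{j,b}+\frac12H_{i,a}H_{j,b}$. For
$-1\le s<r$, set
\begin{align*}
G_i^{(s)}&=\frac12\sum_{p=0}^s\Omega_{ii}^{(p,s-p)}
+\sum_{j\ne i}\sum_{a,b\ge0}\binom{a+b}{a}
\frac{(-1)^a\,\Omega_{ij}^{(s+a+1,b)}}{(z_i-z_j)^{a+b+1}},\\
\beta_i^{(s)}&=\frac14\sum_{p=0}^s\gamma_i^{(p)}\gamma_i^{(s-p)}
+\frac{s+1}{2}\gamma_i^{(s)},
\end{align*}
where $\beta_i^{(-1)}$ is understood to be $0$. All the sums are finite. The
following is the result of Jimbo, Nagoya and Sun, in the notation of \cite{Ike}.

\begin{prop}[{\cite[Proposition 4.1]{JNS}}]\label{prop:JNS}
Let $\kappa\in\C^*$. The \emph{confluent KZ connection}, whose covariant
derivative along $D_i^{(s)}$ is
$\nabla_i^{(s)}-\kappa^{-1}\bigl(G_i^{(s)}-\beta_i^{(s)}\bigr)$, is integrable.
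\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:mon}]
By Proposition \ref{prop:dim}, the map $E\colon P_m\to P_{m-1}$ is surjective
for every $\Gamma$. Its kernels therefore form a holomorphic vector bundle over
$B^n\times X_n$ of rank $\binom{N+m-1}{m}=\binom{rn+n+m-2}{m}$.

The connection preserves this bundle because it commutes with $\g$. Indeed, each
$\Omega_{ij}^{(a,b)}$ commutes with $\g$ by invariance of the Casimir tensor, and
so clearly does $\nabla_i^{(-1)}$. For $s\ge0$, consider the derivation of
$U\g^{(r)}$-valued functions which acts on scalar functions by $D_i^{(s)}$ and
sends $X_p$ to $pX_{p+s}$. It preserves the left ideal generated by
\eqref{eq:ideal} for $\gamma=\gamma_i$, since
$D_i^{(s)}\gamma_i^{(p)}=p\gamma_i^{(p+s)}$. The operator it induces on the
$i$-th factor is $\nabla_i^{(s)}$. As the derivation kills $X_0$, this operator
commutes with $\g$.

Permuting the pairs $(\gamma_i,z_i)$ together with the tensor factors preserves
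the connection and the action of $\g$, and $\Sym_n$ acts freely on the base. So
the bundle descends to $(B^n\times X_n)/\Sym_n$ together with its connection,
which is integrable by Proposition \ref{prop:JNS}. Since $B$ deformation retracts
onto a circle, this quotient is homotopy equivalent to $Y$. By \eqref{eq:pi1},
the monodromy is a representation of $FB_n$.
\end{proof}

\end{document}
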